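\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\Cc{\mathcal{C}}\def\Uc{\mathcal{U}}\def\Hc{\mathcal{H}}
\def\Bb{\mathbf{B}}\def\vr{\mathrm{v}}\def\Dr{\mathrm{D}}\def\dr{\mathrm{d}}
\def\eps{\varepsilon}\def\vp{\varphi}\def\bg{\bar\gamma}\def\tg{\tilde\gamma}

\title{Super-hedging duality for covered path-dependent options with linear market impact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the super-hedging price of a covered path-dependent option in the linear impact model of Bouchard, Loeper and Zou and in a multi-asset version of it, with or without a gamma constraint. Strategies are only required to have bounded coefficients. The price is the value of a penalized volatility control problem in which the payoff is evaluated on a path that lags behind the controlled martingale. For European, continuously averaged Asian and lookback options the lag can be dropped. In general it cannot, and we compute the resulting gap in an example. For European options, we recover the viscosity characterization of the price without any regularity assumption on the strategies.
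\end{abstract}

\section*{Introduction}

In the models of \cite{BLZ16,Loeper}, an order moves the price permanently, in proportion to its size. An option is said to be \emph{covered} if the initial hedge is delivered by the buyer and the final hedge is accepted as payment, both at their market value. Bouchard, Loeper and Zou \cite{BLZ17} proved that the super-hedging price of a covered European option on one asset is the viscosity solution of
\begin{equation}\label{eq:BLZ}
\min\Big\{-\partial_t\vr-\frac{\sigma^2\partial^2_{xx}\vr}{2(1-f\partial^2_{xx}\vr)}\;,\;\bg-\partial^2_{xx}\vr\Big\}=0,
\end{equation}
with a face-lifted terminal condition. Here $f$ is the impact function and $\bg$ is a bound on the gamma, which has to stay away from $1/f$.

Bouchard, Loeper, Soner and Zhou \cite{BLSZ} allow $\bg=1/f$, and more general impact rules, when the coefficients are smooth. They deduce from the equation that, for $\bg=1/f$, the price of $g(X_T)$ is
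\begin{equation}\label{eq:BLSZ}
\sup_{\kappa}\E\Big[g(M_T)-\int_0^T\frac{(\kappa_t-\sigma(M_t))^2}{2f(M_t)}dt\Big],\qquad M=x_0+\int_0^\cdot\kappa_t\,dB_t,
\end{equation}
see also \cite{Loeper}. In both \cite{BLSZ} and \cite{BLZ17}, the lower bound comes from the small time analysis of double stochastic integrals of \cite{CST}. For this reason, the gamma of a strategy has to be itself an It\^o process with regular coefficients.

Path-dependent payoffs were considered by Bouchard and Tan \cite{BT}. They construct a replicating strategy, in a weak formulation, from an optimizer of the analogue of \eqref{eq:BLSZ}. Their payoffs are Fr\'echet differentiable, and the derivative has no atom before $T$, which excludes lookback options and discrete fixing dates. They also observe that the usual martingale measure argument does not make \eqref{eq:BLSZ} a lower bound for the super-hedging price. To our knowledge, this price has not been identified for path-dependent payoffs.

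The purpose of this paper is to identify it, for every payoff with linear growth that is uniformly continuous on bounded sets of paths (Theorem \ref{thm:main}). We allow $\bg=1/f$, several assets, and all strategies with bounded progressively measurable coefficients. The natural guess is that \eqref{eq:BLSZ} remains true. It does for continuously averaged Asian options and for lookback options (Corollary \ref{cor:nolag}), but it is false already for the payoff $X_{t_1}$ with $0<t_1<T$ (Proposition \ref{prop:example}). The correct formula has a second control, namely the speed at which the price path moves towards the martingale $M$. In the European case, we obtain the characterization of \cite{BLZ17} for this larger class of strategies and under weaker assumptions (Theorem \ref{thm:pde}).

The lower bound rests on an identity for the value of the portfolio at a shadow price, and does not use small time asymptotics. For the upper bound, we shake and smooth the dual problem, following an idea of Krylov \cite{Krylov} that was applied to target problems in \cite{BN,BLZ17}. The new difficulty is that the target delta jumps each time the recorded history of the price is updated, while the position has to remain continuous. We handle it with a Legendre transform in the shadow price.

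Let us finally mention some other related works. Shadow martingales that stay close to the price are a classical tool for markets with frictions, see \cite{Kusuoka,BD19}. Bank and Dolinsky \cite{BD21} obtain a penalized volatility control problem as the limit of super-replication prices in binomial models with transient impact, for payoffs that are Lipschitz in the Skorokhod metric. The idea of recording the price at successive exit times from small balls, and of controlling the number of these times with a quadratic claim, appears there. In a different replication model, Itkin and S\'anchez-Betancourt \cite{IS} study a payoff that is fixed before the hedge is liquidated. The same economic effect is behind our counterexample.

\medskip
\noindent\textbf{General notations.}
We fix $T>0$ and $d\ge1$, and equip $\Cc:=C([0,T];\R^d)$ with the uniform norm $\|\cdot\|$. The Euclidean norm of a vector or matrix is $|\cdot|$. For a $d\times d$ matrix $S$ and matrices or vectors $A,A'$ with $d$ rows, we set
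$$S[A,A']:=\mathrm{Tr}(A^\top SA'),\qquad S[A]:=S[A,A].$$
We write $S\le S'$ if $S[z]\le S'[z]$ for all $z\in\R^d$; symmetry is not required. Filtrations are augmented. The constant $C$ may change from line to line.

\section{Model and main results}

\subsection{Trading dynamics and gamma constraint}

Let $W$ be a $d$-dimensional Brownian motion under $\P$. Throughout, $\sigma,f:\R^d\to\R^{d\times d}$ are Lipschitz and bounded with bounded inverses, and $f$ is symmetric positive definite. The map $\mu:\R^d\times\R^{d\times d}\to\R^d$ is locally Lipschitz, and bounded when its second argument stays bounded.

Fix $x_0\in\R^d$. Given an initial wealth $v$, an initial position $y$, and processes $(a,b)$ that are progressively measurable for the filtration of $W$, the position $Y$, the price $X$ and the wealth $V$ start from $(y,x_0,v)$ and follow
\begin{equation}\label{eq:dyn}
\begin{aligned}
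dY&=a\,dW+b\,dt,\\
dX&=\varsigma\,dW+\big(f(X)b+\mu(X,a)\big)dt,\qquad \varsigma:=\sigma(X)+f(X)a,\\
dV&=Y\cdot dX+\tfrac12f(X)[a]\,dt.
\end{aligned}
\end{equation}
The dynamics of \cite{BLZ16,BLZ17} correspond to $d=1$ and $\mu(x,a)=\mu(x)+a(\sigma f')(x)$.

The gamma constraint is given by a map $\bg$ such that, for some $\Gamma\in C^2(\R^d)$ and $\iota>0$,
\begin{equation}\label{eq:Hgamma}
\bg=\nabla^2\Gamma,\qquad \iota I\le\bg\le f^{-1},\qquad \bg\text{ is uniformly continuous if }d\ge2.
\end{equation}
We say that $(y,a,b)$ is \emph{admissible} if $\varsigma$ is invertible, the processes $a$, $b$ and $\gamma:=a\varsigma^{-1}$ are bounded, and $\gamma\le\bg(X)$, all this $dt\otimes d\P$-a.e. In this case $\varsigma^{-1}=\sigma(X)^{-1}(I-f(X)\gamma)$ is bounded, and
\begin{equation}\label{eq:dY}
dY=\gamma\,dX+\tilde b\,dt,\qquad\text{with }\ \tilde b:=b-\gamma\big(f(X)b+\mu(X,a)\big)\ \text{ bounded.}
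\end{equation}
The super-hedging price of the covered option with payoff $\Phi:\Cc\to\R$ is
$$\vr(\Phi):=\inf\{v\in\R:\ V_T\ge\Phi(X)\ \ \P\text{-a.s.\ for some admissible }(y,a,b)\}.$$

\begin{remark}
The case $\bg=f^{-1}$ is the model without gamma constraint. For $d=1$, it only requires $\varsigma$ to have the sign of $\sigma$, and this cannot be dispensed with. Indeed, let $\sigma,f>0$ be constant, $\mu=y=b=0$, and $a=-(\sigma+s)/f$ with $s>0$. Then $\gamma>1/f$ and $V_T=v+\frac\gamma2(X_T-x_0)^2+T\sigma(\sigma+s)/(2f)$. The price of the zero claim would be $-\infty$.
\end{remark}

\subsection{The dual problem}

Let $\Bb=(B,B')$ be a pair of independent $d$-dimensional Brownian motions. We denote by $\Uc$ the set of bounded pairs $(\alpha,\lambda)$, progressively measurable for the filtration of $\Bb$, such that $\alpha=(\kappa,\beta)$ takes values in $\R^{d\times 2d}$ and $\lambda\ge0$. To such a control we associate
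\begin{equation}\label{eq:dual dyn}
M=x_0+\int_0^\cdot\kappa_t\,dB_t+\int_0^\cdot\beta_t\,dB'_t,\qquad \xi=x_0+\int_0^\cdot\lambda_t(M_t-\xi_t)\,dt.
\end{equation}
The path $\xi$ is a moving average of $M$:
\begin{equation}\label{eq:average}
\xi_t=\int_{[0,t]}M_s\,\nu^\lambda_t(ds),\qquad\text{where }\ \nu_t^\lambda([0,s]):=e^{-\int_s^t\lambda_rdr}.
\end{equation}
The cost of volatility and the size of the lag are measured by
\begin{align*}
G(m,\alpha)&:=\tfrac12f(m)^{-1}[\kappa-\sigma(m)]+\tfrac12\bg(m)[\beta],\\
\dr(\xi,M)&:=|M_T-\xi_T|\wedge1+\int_0^T\big(|M_t-\xi_t|\wedge1\big)dt.
\end{align*}
For $n\ge1$, we set
$$\Dr_n(\Phi):=\sup_{(\alpha,\lambda)\in\Uc}\E\Big[\Phi(\xi)-\int_0^TG(M_t,\alpha_t)\,dt-n\,\dr(\xi,M)\Big].$$
This sequence is non-increasing. When $n$ is large, $\xi$ may still be far from $M$, but only for a short time. We can now state the main result.

\begin{theorem}\label{thm:main}
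Let $\Phi:\Cc\to\R$ have linear growth and be uniformly continuous on bounded sets. Then
$$\vr(\Phi)=\lim_{n\to\infty}\Dr_n(\Phi).$$
\end{theorem}

The dual problem without lag is
$$\Dr_\circ(\Phi):=\sup_\alpha\E\Big[\Phi(M)-\int_0^TG(M_t,\alpha_t)\,dt\Big].$$
If $d=1$, $\sigma>0$ and $\bg=1/f$, the minimum of $G$ over $|\alpha|=s$ is $(s-\sigma)^2/(2f)$, which is the cost in \eqref{eq:BLSZ}.

\begin{corollary}\label{cor:nolag}
Under the conditions of Theorem \ref{thm:main}, $\vr(\Phi)\ge\Dr_\circ(\Phi)$. Equality holds if
$$\Phi(\omega)=\psi\Big(\omega_T,\ \int_0^Tk(t,\omega_t)dt,\ \max_{t\le T}j_1(\omega_t),\dots,\max_{t\le T}j_p(\omega_t)\Big),$$
where $k$ is continuous and vector-valued, each $j_i$ is convex, and $\psi$ is continuous and non-decreasing in its last $p$ arguments.
\end{corollary}

The inequality can be strict, see Section \ref{sec:example}.

\subsection{The pricing equation}

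Given $g:\R^d\to\R$ and $t<T$, let $\vr(t,x)$ be the price of $g(X_T)$ when trading starts at time $t$ from $X_t=x$. Let $\hat g:=(g-\Gamma)^{\rm conc}+\Gamma$, where conc denotes the concave envelope, and set
$$\Hc(x,q,S):=\inf_{\alpha\in\R^{d\times2d}}\frac{G(x,\alpha)-q-\frac12S[\alpha]}{1+|\alpha|^2}$$
for $q\in\R$ and $S$ symmetric. This operator is finite and continuous, even if $\bg=f^{-1}$.

\begin{theorem}\label{thm:pde}
Let $g$ be lower-semicontinuous with linear growth. Then $\vr$ extends continuously to $[0,T]\times\R^d$, and it is the unique continuous viscosity solution with linear growth of
\begin{equation}\label{eq:pde}
\Hc(\cdot,\partial_t\vr,\nabla^2\vr)=0\ \text{ on }(0,T)\times\R^d,\qquad \vr(T,\cdot)=\hat g.
\end{equation}
Moreover, $\vr(0,x_0)=\Dr_\circ(\Phi)$ for $\Phi(\omega)=g(\omega_T)$.
\end{theorem}

\begin{remark}[Comparison with \cite{BLZ17}]
For symmetric $S<f(x)^{-1}$,
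$$\bar F(x,S):=\sup_\kappa\big\{\tfrac12S[\kappa]-G(x,(\kappa,0))\big\}=\tfrac12\mathrm{Tr}\big(\sigma^\top S(I-fS)^{-1}\sigma\big)(x).$$
Suppose that $\bg<f^{-1}$. Then $\Hc(x,q,S)\ge0$ if and only if $S\le\bg(x)$ and $-q-\bar F(x,S)\ge0$, and the same holds with strict inequalities. So for $d=1$, \eqref{eq:pde} is the equation \eqref{eq:BLZ}, and the regularity imposed on strategies in \cite{BLZ17} has no effect on the price. The assumptions made there that $\bg$ stays away from $1/f$, that $g$ is bounded from below and that $\hat g$ is uniformly continuous are not needed here.
\end{remark}

\begin{remark}[Scope]
The requirement that $\bg$ be a Hessian holds for every continuous $\bg$ if $d=1$, and for constant matrices in any dimension. Otherwise it is a restriction. We do not treat discontinuous path-dependent payoffs, nor the abstract impact rules of \cite{BLSZ,BT}, and we do not claim that the infimum defining $\vr(\Phi)$ is attained.
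\end{remark}

\section{Proof of the duality}

This section contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:nolag}. We proceed as follows.
\begin{enumerate}
\item For regular data, we smooth a shaken version of the dual problem and deduce explicit super-hedging strategies. This gives $\vr(\Phi)\le\Dr_n(\Phi)$, see Section \ref{sec:upper}.
\item Given a super-hedging strategy and a dual control, we find a measure under which $X$ is close to $\xi$. This gives $\vr(\Phi)\ge\lim_n\Dr_n(\Phi)$, see Section \ref{sec:lower}.
\item We remove the additional regularity in Section \ref{sec:conclusion}.
\end{enumerate}

We shall repeatedly use the following estimate. By \eqref{eq:Hgamma},
\begin{equation}\label{eq:coercive}
G\ge0,\qquad \tfrac{3\iota}8|\alpha|^2-C\le G(m,\alpha)\le C(1+|\alpha|^2).
\end{equation}
Also $\|\xi-x_0\|\le\|M-x_0\|$ by \eqref{eq:average}. Suppose that $|\Phi|\le C_0(1+\|\cdot\|)$. By Doob's inequality and a comparison with the zero control, every $1$-optimal control for $\Dr_n(\Phi)$ satisfies
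\begin{equation}\label{eq:apriori}
\E\Big[\int_0^T|\alpha_t|^2dt+\|M-x_0\|^2+n\,\dr(\xi,M)\Big]\le C(1+|x_0|).
\end{equation}
Here $C$ depends only on $C_0$, $\iota$ and upper bounds for $T$, $|\sigma|$ and $|f^{-1}|$. The same holds for $\Dr_\circ(\Phi)$, without the last term on the left.

\subsection{Smooth supersolutions and the upper bound}\label{sec:upper}

In this subsection $n$ is fixed, $\Phi$ is $L$-Lipschitz, and
\begin{equation}\label{eq:smooth}
\Gamma\in C^\infty\text{ has bounded derivatives of all orders }\ge2,\qquad \iota I\le\bg\le f^{-1}-\iota I.
\end{equation}
We fix $0<\eps\le1\wedge(\iota/8)$. Constants denoted by $C$ depend only on the data and on $n$. Constants denoted by $K$ may also depend on $\eps$.

\subsubsection{The shaken dual problem}

The trader will record the price each time it has moved by $\eps$. Accordingly, a \emph{history} is a right-continuous step function $h:[0,T]\to\R^d$ with finitely many jumps, all before $T$. We denote by $\tau$ its last jump time, with $\tau=0$ if there is none, and by $c$ its value on $[\tau,T]$. For $t\in[\tau,T]$ and $\xi\in C([t,T];\R^d)$, set
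$$\Phi^h_t(\xi):=\sup_{\omega\in\Cc}\Big\{\Phi(\omega)-L\max\Big(0,\ \sup_{[0,t]}|\omega-h|-2\eps,\ \sup_{[t,T]}|\omega-\xi|-4\eps\Big)\Big\}.$$
This is finite and $L$-Lipschitz in $\xi$. By the triangle inequality,
\begin{equation}\label{eq:Phi mono}
\Phi^h_t(\xi)\ge\Phi^h_{t+s}(\xi)\qquad\text{if }|\xi-c|\le2\eps\text{ on }[t,t+s].
\end{equation}

A \emph{shaken control} consists of $(\alpha,\lambda)\in\Uc$ and a progressively measurable process $e$ with $|e|\le\eps$. We shift it in time, together with $\Bb$, so that it starts at $t$, and we let
$$dM=\alpha\,d\Bb,\qquad d\xi=\lambda(M+e-\xi)\,ds,\qquad(\xi_t,M_t)=(x,m).$$
As in \eqref{eq:average}, $\xi$ is an average of $x$ and of past values of $M+e$. With
$$\ell(x,m,\alpha):=G(m,\alpha)-\eps(1+|\alpha|^2)+n(|m-x|\wedge1),$$
we define
$$w^h(t,x,m):=\sup_{(\alpha,\lambda,e)}\E\Big[\Phi^h_t(\xi)-\int_t^T\ell(\xi_s,M_s,\alpha_s)\,ds-n(|M_T-\xi_T|\wedge1)\Big].$$
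The suprema over $\omega$ and over the controls can be restricted to fixed countable sets. Hence $w^h$ is jointly Borel in $(t,x,m)$ and in the jump times and values of $h$. For $t<\tau$, we set
$$w^h(t,\cdot):=w^h(\tau,\cdot)+C_1(\tau-t),\qquad C_1:=1+\sup_{m,\alpha}\big\{\tfrac12\bg(m)[\alpha]-G(m,\alpha)\big\}.$$
The constant $C_1$ is finite by \eqref{eq:smooth}.

\begin{lemma}\label{lem:w}
The function $w^h$ is $C$-Lipschitz in $(x,m)$. If $t<T$ and $|x-c|\le2\eps$, then the following hold.
\begin{itemize}
\item[\rm(i)] For every constant $\alpha$ and $0\le s\le T-t$,
$$w^h(t,x,m)\ge\E\Big[w^h(t+s,x,m+\alpha\Bb_s)-\int_0^s\ell(x,m+\alpha\Bb_r,\alpha)\,dr\Big].$$
\item[\rm(ii)] The map $m\mapsto w^h(t,x,m)-\Gamma(m)+\eps|m|^2$ is concave.
\item[\rm(iii)] We have $w^h(t,x,m)\ge w^h(t,x',m)$ whenever $x'=x+\theta(m+e-x)$, with $\theta\in[0,1)$, $|e|\le\eps$ and $|x'-c|\le2\eps$.
\end{itemize}
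\end{lemma}

\begin{proof}
In steps a--c we assume that $t\ge\tau$.

\textbf{a.} Replacing $(\alpha,\lambda,e)$ by $(0,\lambda,e)$ changes $\xi$ by at most $\sup|M-m|$. Let $q:=\E\int_t^T|\alpha_s|^2ds$. By \eqref{eq:coercive}, the reward of the first control exceeds that of the second by at most $2L\sqrt q-\iota q/4+C$. We may therefore restrict to controls with $q\le C$. For each of them, the reward is $C$-Lipschitz in $(x,m)$, because $|G(m,\alpha)-G(m',\alpha)|\le C(1+|\alpha|^2)|m-m'|$. So $w^h$ is $C$-Lipschitz.

\textbf{b.} Consider a constant control on $[t,t+s]$ for which $\xi$ is deterministic and $|\xi-c|\le2\eps$. We claim that
\begin{equation}\label{eq:dpp}
w^h(t,x,m)\ge\E\Big[w^h(t+s,\xi_{t+s},M_{t+s})-\int_t^{t+s}\ell(\xi_r,M_r,\alpha)\,dr\Big].
\end{equation}
To see this, cut a large ball into finitely many small cells. If $M_{t+s}$ falls in a cell, continue with a control that is almost optimal at one point of this cell. Otherwise, continue with the zero control. The concatenated control is bounded, and \eqref{eq:dpp} follows from \eqref{eq:Phi mono} and the Lipschitz bounds of step a. The case $\lambda=0$ is (i).

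In particular, $w^h(t,x,m)\ge w^h(t+s,x,m)-Cs$. On the other hand, fix $\omega$ and a control. Since $h$ is constant on $[\tau,T]$, the expression in braces in the definition of $\Phi^h_t(\xi)$ is continuous in the starting time $t$. By Fatou's lemma, $w^h$ is lower-semicontinuous in $t$. It is thus right-continuous in $t$ when $|x-c|\le2\eps$.

\textbf{c.} Let $\psi$ be the map in (ii). Apply (i) with $\alpha=(0,\beta/\sqrt s)$, compute the running cost by applying It\^o's formula to $\Gamma-\eps|\cdot|^2$, and let $s\downarrow0$. This gives $\psi(m)\ge\E[\psi(m+\beta B'_1)]$ for all $m$ and $\beta$. The mollifications of $\psi$ satisfy the same inequality, so their Hessians are non-positive. This proves (ii).

For (iii), apply \eqref{eq:dpp} with $\alpha=0$ and $\lambda=-s^{-1}\log(1-\theta)$. Then $\xi$ moves along the segment from $x$ to $x'$, and we let $s\downarrow0$.

\textbf{d.} Properties (ii), (iii) and the Lipschitz bound clearly extend to $t<\tau$. By (ii), Jensen's inequality and It\^o's formula,
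$$\E[w^h(\tau,x,m+\alpha\Bb_s)]-w^h(\tau,x,m)\le\E\int_0^s\big(\tfrac12\bg(m+\alpha\Bb_r)[\alpha]-\eps|\alpha|^2\big)dr,$$
and the integrand is at most $\ell+C_1$. This is (i) for $t+s\le\tau$. If $t<\tau<t+s$, we apply (i) successively on $[t,\tau]$ and on $[\tau,t+s]$.
\end{proof}

\subsubsection{Regularization}

We now smooth $w^h$. This creates an error at each update of the history, and the number of updates is not bounded. We therefore add a corrector that releases a fixed amount of cash at each update.

\begin{proposition}\label{prop:phi}
There exist $\delta\in(0,\eps]$, $K>0$ and smooth functions $\phi^h(t,x,m)$, depending measurably on the history $h$, such that the following hold for $t\in[\tau,T]$, $|x-c|\le3\eps/2$ and $m\in\R^d$. We write $z:=m-x$ and $\vp^h(t,x):=\phi^h(t,x,x)$.
\begin{itemize}
\item[\rm(i)] $\nabla^2_{mm}\phi^h\le\bg(m)-\eps I$.
\item[\rm(ii)] $z\cdot\nabla_x\phi^h\le-\delta|z|^2$ and $|\nabla_x\phi^h|\le K|z|$.
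\item[\rm(iii)] $\nabla^2\vp^h\le\bg(x)$, and $\partial_t\vp^h+\frac12\nabla^2\vp^h[\kappa]\le G(x,(\kappa,0))$ for all $\kappa$.
\item[\rm(iv)] $\partial_t\phi^h\le K$ and $|\partial_t\nabla\vp^h|\le K$. The derivatives of $\phi^h$ of order two and three in $(x,m)$ are bounded by $K$.
\item[\rm(v)] If $h'=h\mathbf 1_{[0,\tau')}+c'\mathbf 1_{[\tau',T]}$ with $\tau<\tau'<T$ and $|c'-c|=\eps$, then
$$\phi^{h'}(\tau',c',m)\le\phi^h(\tau',c',m)-\eta,\qquad\text{where }\eta:=\delta\eps^2/8.$$
\item[\rm(vi)] $\vp^h(T,\omega_T)\ge\Phi(\omega)-C\eps$ if $\omega\in\Cc$ and $\sup|\omega-h|\le\eps$. For $h\equiv x_0$, we have $\vp^h(0,x_0)\le\Dr_n(\Phi)+C\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{a.} Let $0<\rho\le\eps/4$, and let $\chi$ be a smooth probability density with compact support in $\{(r,p,p'):0<r<\rho,\ |p|<\rho,\ |p'|<\rho\}$. Set
$$\bar w^h(t,x,m):=\int w^h(t-r,x-p,m-p')\,\chi(r,p,p')\,dr\,dp\,dp'.$$
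By the Lipschitz bound, every derivative of $\bar w^h$ that involves a space variable is bounded, uniformly in $h$. We integrate Lemma \ref{lem:w}(i) against $\chi$ and differentiate at $s=0$, and we integrate Lemma \ref{lem:w}(ii). This gives
\begin{equation}\label{eq:wbar}
\partial_t\bar w^h+\tfrac12\nabla^2_{mm}\bar w^h[\alpha]\le\ell(x,m,\alpha)+C\rho(1+|\alpha|^2),\qquad\nabla^2_{mm}\bar w^h\le\bg(m)-(2\eps-C\rho)I.
\end{equation}
Next, we use Lemma \ref{lem:w}(iii) at $(x-p,m-p')$ with $e=e_0+p'-p$, where $|e_0|\le\eps/2$. We obtain $(z+e_0)\cdot\nabla_x\bar w^h\le0$. Hence
\begin{equation}\label{eq:flat}
z\cdot\nabla_x\bar w^h\le0,\qquad\text{and}\qquad\nabla_x\bar w^h=0\ \text{ if }|z|<\eps/2.
\end{equation}
Finally, Lemma \ref{lem:w}(i) with $\alpha=0$ and the definition of $w^h$ before $\tau$ imply
\begin{equation}\label{eq:wbar w}
\bar w^h\ge w^h-C\rho,\qquad\bar w^h(\tau,\cdot)\le w^h(\tau,\cdot)+C\rho.
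\end{equation}

\textbf{b.} Choose $\pi\in C_c^\infty(\R^d;\R^d)$ with $|\pi|\le\eps/4$ and $\pi(z)=z$ near $0$. The corrector is
$$\Lambda^c(x,m):=\tfrac12|x-c|^2+(x-c)\cdot\pi(z)+A|z|^2.$$
We have $\nabla_x\Lambda^c=(I-\nabla\pi(z))^\top(x-c)+\pi(z)-2Az$, and the first two terms are bounded by $K|z|$. We fix $A$, depending only on $\eps$, such that $z\cdot\nabla_x\Lambda^c\le-|z|^2$. The derivatives of $\Lambda^c$ of order two and three are bounded. Moreover,
\begin{equation}\label{eq:bonus}
\Lambda^c(c',m)-\Lambda^{c'}(c',m)\ge\eps^2/2-\eps^2/4\qquad\text{if }|c'-c|=\eps.
\end{equation}

\textbf{c.} Set $\phi^h:=\bar w^h+\delta\Lambda^c$. We choose $\delta\le\eps$ such that $\delta\nabla^2_{mm}\Lambda^c\le\frac\eps2I$, and then $\rho$ small enough in terms of $\eps$ and $\delta$. Then (i), (ii) and (iv) follow from steps a and b. By \eqref{eq:flat},
$$\nabla^2\vp^h(t,x)=\nabla^2_{mm}\bar w^h(t,x,x)+\delta I,$$
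so (iii) follows from \eqref{eq:wbar} at $m=x$.

In the situation of (v), $\sup_{[0,\tau']}|\omega-h|\le\sup_{[0,\tau']}|\omega-h'|$ for every continuous $\omega$. Thus $w^{h'}(\tau',\cdot)\le w^h(\tau',\cdot)$, and (v) follows from \eqref{eq:wbar w} and \eqref{eq:bonus}.

For the first part of (vi), note that $w^h(T,\omega_T,\omega_T)\ge\Phi(\omega)$ and use \eqref{eq:wbar w}. For the second part, note that $\Phi^h_0\le\Phi+4L\eps$, and that replacing $e$ by $0$ changes $\xi$ by at most $\eps$. Since we may restrict to controls with $\E\int_0^T|\alpha_s|^2ds\le C$, we obtain $w^h(0,x_0,x_0)\le\Dr_n(\Phi)+C\eps$. We conclude by \eqref{eq:wbar w}.
\end{proof}

\subsubsection{Verification}

Let $\Psi(x,m):=\Gamma(m)-\Gamma(x)-\nabla\Gamma(x)\cdot(m-x)$. The strategy below maintains the inequality
$$V+Y\cdot(m-X)+\Psi(X,m)\ge\phi^h(t,X,m)$$
for all shadow prices $m$ simultaneously.

\begin{proposition}\label{prop:upper}
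If $\Phi$ is Lipschitz and \eqref{eq:smooth} holds, then $\vr(\Phi)\le\Dr_n(\Phi)$.
\end{proposition}

\begin{proof}
By \eqref{eq:smooth}, we may prescribe in \eqref{eq:dY} any bounded symmetric $\gamma\le\bg(X)$ and any bounded $\tilde b$. The corresponding admissible controls are given by
$$\varsigma=(I-f\gamma)^{-1}\sigma,\qquad a=\gamma\varsigma,\qquad b=(I-\gamma f)^{-1}\big(\tilde b+\gamma\mu(X,a)\big).$$
Given a history $h$, we drop the superscript and define
$$u(t,x,y):=\max_m\big\{\phi(t,x,m)-y\cdot(m-x)-\Psi(x,m)\big\}\ \ge\ \vp(t,x).$$
By Proposition \ref{prop:phi}(i), there is a unique maximizer $\hat m$. It is characterized by
\begin{equation}\label{eq:foc}
y=\nabla_m\phi(t,x,\hat m)-\nabla\Gamma(\hat m)+\nabla\Gamma(x).
\end{equation}
The implicit function theorem shows that $\hat m$ is smooth, with first derivatives in $(x,y)$ bounded by $K$. Set $z:=\hat m-x$, and evaluate the derivatives of $\phi$ at $(t,x,\hat m)$. Then
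\begin{equation}\label{eq:du}
\partial_tu=\partial_t\phi\le K,\qquad\nabla_yu=-z,\qquad\nabla_xu=y+\bg(x)z+\nabla_x\phi.
\end{equation}
In particular, the Hessian of $u$ in $(x,y)$ is bounded by $K(1+|z|)$.

Suppose that $X_\tau=c$. We describe the strategy up to $\tau':=\inf\{t\ge\tau:|X_t-c|=\eps\}\wedge T$, and we show that the surplus $V-u(\cdot,X,Y)$ decreases by at most $\eta$ over this period. Let $\zeta>0$ be small, and let $\theta$ be the first time after $\tau$ at which $|z|\le\zeta$.

\textbf{a.} On $[\tau,\theta\wedge\tau')$, we use the feedback controls
$$\gamma=\bg(X)+\frac{\nabla_x\phi\,\nabla_x\phi^\top}{z\cdot\nabla_x\phi},\qquad\tilde b=N\frac z{|z|}.$$
By Proposition \ref{prop:phi}(ii), $\gamma\le\bg(X)$ and $|\gamma|\le K$. The equation for $(X,Y)$ has bounded coefficients that are locally Lipschitz where $z\ne0$, so it has a unique strong solution up to $\theta\wedge\tau'$. By \eqref{eq:du}, the coefficient of $dX$ in $d(V-u)$ is
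$$Y-\nabla_xu+\gamma z=(\gamma-\bg(X))z-\nabla_x\phi=0.$$
It\^o's formula therefore gives $d(V-u)\ge\big(N|z|-K(1+|z|)\big)dt$, where $K$ does not depend on $N$. With $N:=K(1+1/\zeta)$, the surplus does not decrease.

\textbf{b.} Suppose that $\theta<\tau'$, and set $p:=Y_\theta-\nabla\vp(\theta,X_\theta)$. Proposition \ref{prop:phi}(ii) implies that $\nabla\vp(t,x)=\nabla_m\phi(t,x,x)$. Hence $|p|\le K\zeta$ by \eqref{eq:foc}. On $[\theta,\tau')$, we use
$$\gamma=\nabla^2\vp(\cdot,X),\qquad\tilde b^i=\partial_t\partial_i\vp(\cdot,X)+\tfrac12\nabla^2\partial_i\vp(\cdot,X)[\varsigma].$$
These feedback controls are bounded and locally Lipschitz, and they give $Y=\nabla\vp(\cdot,X)+p$. Since $\frac12f(X)[a]=G(X,(\varsigma,0))$, Proposition \ref{prop:phi}(iii) yields $d(V-\vp(\cdot,X))\ge p\cdot dX$. Moreover, Proposition \ref{prop:phi}(i) gives
$$u(t,x,\nabla\vp(t,x)+p)\le\vp(t,x)+|p|^2/(2\eps).$$
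Since $u\ge\vp$, the surplus decreases by at most $2\eps|p|+|p|^2/(2\eps)$. We choose $\zeta$, independently of $h$, so that this is at most $\eta$.

\textbf{c.} We start from $h\equiv x_0$, $y=\nabla\vp^h(0,x_0)$ and $v=\vp^h(0,x_0)+\eta$. The initial surplus is $\eta$, so the surplus at $\tau'$ is non-negative. If $\tau'<T$, we replace $h$ by $h\mathbf 1_{[0,\tau')}+X_{\tau'}\mathbf 1_{[\tau',T]}$. By Proposition \ref{prop:phi}(v), the surplus for the new history is again at least $\eta$, and we iterate.

The bounds on the controls do not depend on the history. Hence $X$ has uniformly continuous paths, $T$ is reached a.s.\ after finitely many periods, and the strategy is admissible. The final history satisfies $\sup|X-h|\le\eps$. By Proposition \ref{prop:phi}(vi),
$$V_T\ge\vp^h(T,X_T)\ge\Phi(X)-C\eps,\qquad v\le\Dr_n(\Phi)+C\eps.$$
Thus $\vr(\Phi)\le\Dr_n(\Phi)+C\eps$, and we let $\eps\to0$.
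\end{proof}

\subsection{Shadow wealth and the lower bound}\label{sec:lower}

We no longer assume \eqref{eq:smooth}. Since $a=f^{-1}(\varsigma-\sigma)$, we have for every matrix $\kappa$
\begin{equation}\label{eq:square}
\tfrac12f[a]+I[a,\kappa-\varsigma]=\tfrac12f^{-1}[\kappa-\sigma]-\tfrac12f^{-1}[\kappa-\varsigma].
\end{equation}
This identity lets us bound the expected gains of any strategy by the dual cost, however irregular its gamma is.

\begin{proposition}\label{prop:lower}
If $\Phi$ is Lipschitz and $\bg$ is uniformly continuous, then $\vr(\Phi)\ge\lim_n\Dr_n(\Phi)$.
\end{proposition}

\begin{proof}
Fix $v$ and an admissible strategy such that $V_T\ge\Phi(X)$. In this proof, $C$ may depend on the strategy, but not on $n$, $\eps$ or $\delta$.

Let $(\alpha,\lambda)$ be $1/n$-optimal for $\Dr_n(\Phi)$. By density, we may assume that it is constant on each interval of a finite deterministic grid, its value being a Borel function of the past of $\Bb$. By \eqref{eq:apriori}, the inequality $r\le(r\wedge1)^{1/2}(1+r)$ and the Cauchy--Schwarz inequality,
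\begin{equation}\label{eq:lag small}
\E\Big[|M_T-\xi_T|+\int_0^T|M_t-\xi_t|\,dt\Big]\le Cn^{-1/2}.
\end{equation}
Let $N:=n^{1/4}$, and let $\delta\in(0,T)$ be so small that $\delta^{-2}\ge\lambda+N$. Set $\lambda':=\lambda+N$ on $[0,T-\delta]$ and $\lambda':=\delta^{-2}$ on $(T-\delta,T]$.

\textbf{a.} We first change the measure. Enlarge the space of $W$ by an independent Brownian motion $B'$. We define $B$ and $M$ on this space by \eqref{eq:dual dyn} and
$$B=W-\int_0^\cdot\vartheta_t\,dt,\qquad\vartheta:=\varsigma^{-1}\big(\lambda'Z-f(X)b-\mu(X,a)\big),\qquad Z:=M-X,$$
where $(\alpha,\lambda')$ is evaluated along $(B,B')$. On each interval of the grid, this is a linear equation for $M$. It therefore has a unique adapted solution.

We claim that the stochastic exponential of $\int\vartheta\cdot dW$ is a martingale. Stop it when $|Z|$ reaches $j$. Since $\vartheta$ is bounded until then, the stopped exponential defines a probability measure. Under this measure, up to the stopping time, $(B,B')$ is a Brownian motion and
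\begin{equation}\label{eq:dZ}
dX=\lambda'Z\,dt+\varsigma\,dB,\qquad dZ=-\lambda'Z\,dt+(\kappa-\varsigma)\,dB+\beta\,dB'.
\end{equation}
The second moment of the stopped $Z$ is thus bounded uniformly in $j$, and the probability of stopping by time $T$ is $O(j^{-2})$. This proves the claim.

We obtain $\Q\sim\P$ under which $(B,B')$ is a Brownian motion and \eqref{eq:dZ} holds. In particular, $(M,\xi,\alpha)$ has the same law as in the dual problem, and $X,Y,V$ have moments of all orders. From now on, expectations are taken under $\Q$.

\textbf{b.} We show that $X$ is close to $\xi$. With $J:=\int\varsigma\,dB$,
$$d(X-\xi)=-\lambda'(X-\xi)\,dt+(\lambda'-\lambda)(M-\xi)\,dt+dJ.$$
Variation of constants and an integration by parts give
$$|X_t-\xi_t|\le N\int_0^T|M_s-\xi_s|\,ds+\sup_{[T-\delta,T]}|M-\xi|+\int_{[0,t]}|J_t-J_s|\,\nu_t^{\lambda'}(ds).$$
Since $\lambda'\ge N$, the last term is at most $\sup_{|t-s|\le r}|J_t-J_s|+2\|J\|e^{-Nr}$ for any $r\in(0,1]$. By the Burkholder--Davis--Gundy inequality, this supremum has a fourth moment at most $Cr$. We take $r=N^{-1/2}$ and use \eqref{eq:lag small} to obtain
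\begin{equation}\label{eq:close}
\lim_{n\to\infty}\limsup_{\delta\to0}\E\Big[\|X-\xi\|+\int_0^T|Z_t|\,dt\Big]=0.
\end{equation}

\textbf{c.} We next show that, for fixed $n$,
\begin{equation}\label{eq:YZ}
\lim_{\delta\to0}\E|Y_T\cdot Z_T|=0.
\end{equation}
Let $C_n$ denote constants that do not depend on $\delta$. On $[0,T-\delta]$, the $L^2$ norms of $Z_t$ and $Y_t$ are at most $C_n$. For $0\le s\le\delta$, \eqref{eq:dZ} gives
$$\|Z_{T-\delta+s}\|_{L^2}\le C_n\big(e^{-s/\delta^2}+\delta\big).$$
Hence $\|Z_T\|_{L^2}\to0$ and $\int_{T-\delta}^T\delta^{-2}\|Z_t\|_{L^2}dt\le C_n$. By \eqref{eq:dY} and \eqref{eq:dZ}, the latter implies $\|Y_T\|_{L^2}\le C_n$. This proves \eqref{eq:YZ}.

\textbf{d.} Fix $\eps\in(0,1)$. By mollifying $\Gamma$ and adding a small quadratic term, we find a smooth $\tilde\Gamma$ with bounded third derivatives whose Hessian $\tg$ satisfies $\bg\le\tg\le\bg+\eps I$. Define the shadow wealth
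$$U:=V+Y\cdot Z+\tilde\Gamma(M)-\tilde\Gamma(X)-\nabla\tilde\Gamma(X)\cdot Z.$$
Then $U_0=v$, and $U_T\ge\Phi(X)+Y_T\cdot Z_T$ by convexity. By It\^o's formula and \eqref{eq:square}, $U$ is a $\Q$-martingale plus the time integral of
$$-\lambda'(\tg(X)-\gamma)[Z]+Z\cdot\tilde b-\tfrac12\sum_iZ^i\,\partial_i\tg(X)[\varsigma]+R(X),$$
where
$$R(x):=\tfrac12f(x)^{-1}[\kappa-\sigma(x)]-\tfrac12f(x)^{-1}[\kappa-\varsigma]+\tfrac12\tg(x)[\varsigma]-\tg(x)[\kappa,\varsigma]+\tfrac12\tg(M)[\alpha].$$
The term containing $\lambda'$ is non-positive by the gamma constraint. The next two terms are bounded by $C_\eps|Z|$. The part of $R(x)$ that is quadratic in $\alpha$ does not depend on $x$, so that
$$|R(X)-R(M)|\le C_\eps(1+|\kappa|)(|Z|\wedge1).$$
Finally, since $\tg\le\bg+\eps I\le f^{-1}+\eps I$,
\begin{align*}
R(M)&=\tfrac12f(M)^{-1}[\kappa-\sigma(M)]-\tfrac12(f^{-1}-\tg)(M)[\kappa-\varsigma]+\tfrac12\tg(M)[\beta]\\
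&\le G(M,\alpha)+C\eps(1+|\alpha|^2).
\end{align*}
Set $q:=\E\int_0^T|Z_t|dt$. Taking expectations and using \eqref{eq:apriori}, we obtain
$$v\ge\E\Big[\Phi(X)-\int_0^TG(M_t,\alpha_t)\,dt\Big]-\E|Y_T\cdot Z_T|-C\eps-C_\eps(q+\sqrt q).$$
The first term is at least $\Dr_n(\Phi)-1/n-C\,\E\|X-\xi\|$. We let $\delta\to0$, then $n\to\infty$, then $\eps\to0$, and conclude by \eqref{eq:close} and \eqref{eq:YZ}.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $\vr$ and $\Dr_n$ are non-decreasing in $\Phi$ and non-increasing in $\bg$.

\textbf{a.} Let $\Phi$ be Lipschitz and $\bg$ uniformly continuous. For small $\eps$, mollification provides a Hessian $\bg'$ with $\bg-2\eps I\le\bg'\le\bg-\eps I$ that satisfies \eqref{eq:smooth}, with a smaller constant $\iota$. Since $\bg'\ge\frac\iota2I$, the estimate \eqref{eq:apriori} holds for $\bg'$ uniformly in $\eps$. Replacing $\bg$ by $\bg'$ thus increases $\Dr_n(\Phi)$ by at most $C\eps$. Proposition \ref{prop:upper} then gives $\vr(\Phi)\le\Dr_n(\Phi)+C\eps$. Together with Proposition \ref{prop:lower}, this proves the theorem in this case.

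\textbf{b.} Let $\Phi$ be Lipschitz, $d=1$, and $\bg$ merely continuous. Given $R\ge1$, choose uniformly continuous maps $\bg_\pm$ with $\iota\le\bg_-\le\bg\le\bg_+\le1/f$ that coincide on $[x_0-R,x_0+R]$. Let $\Dr_n^\pm$ be the corresponding dual values. By step a and monotonicity, it suffices to show that $\Dr_n^-\le\Dr_n^++C/R$, with $C$ independent of $n$ and $R$.

Take an almost optimal control for $\Dr_n^-$. From the time at which $|M-x_0|$ reaches $R$, replace it by $\alpha=0$ and $\lambda=j$. The cost of the new control is the same for $\bg_-$ and $\bg_+$. As $j\to\infty$, the lag penalty incurred after the replacement vanishes. The loss in reward is then at most $C\,\E[(1+\|M-x_0\|)\mathbf 1_{\{\|M-x_0\|\ge R\}}]$, which is at most $C/R$ by \eqref{eq:apriori}.

\textbf{c.} In the general case, let $|\Phi|\le C_0(1+\|\cdot\|)$. For $j\ge C_0$, set
$$\Phi_j^-(\omega):=\inf_{\omega'}\{\Phi(\omega')+j\|\omega-\omega'\|\},\qquad\Phi_j^+(\omega):=\sup_{\omega'}\{\Phi(\omega')-j\|\omega-\omega'\|\}.$$
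These maps are Lipschitz, obey the same growth bound, and satisfy $\Phi^-_j\le\Phi\le\Phi_j^+$. Their difference tends to $0$ uniformly on bounded sets. By \eqref{eq:apriori}, $\Dr_n(\Phi_j^+)-\Dr_n(\Phi_j^-)\to0$ uniformly in $n$, and the result follows from the Lipschitz case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nolag}]
For fixed $\alpha$ and a constant $\lambda\to\infty$, \eqref{eq:average} shows that $\|\xi-M\|\to0$. By dominated convergence, $\Dr_n(\Phi)\ge\Dr_\circ(\Phi)$.

Now let $\Phi$ have the stated form, and let $(\xi^n,M^n)$ come from a $1/n$-optimal control for $\Dr_n(\Phi)$. By \eqref{eq:average} and convexity, $\max_tj_i(\xi^n_t)\le\max_tj_i(M^n_t)$. By \eqref{eq:apriori}, $\|\xi^n\|$ and $\|M^n\|$ are bounded in $L^2$, and $\dr(\xi^n,M^n)\to0$ in probability. Hence $(\Phi(\xi^n)-\Phi(M^n))^+\to0$ in probability, and then in $L^1$. This gives $\lim_n\Dr_n(\Phi)\le\Dr_\circ(\Phi)$.
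\end{proof}

\section{Viscosity characterization for European options}

In view of Corollary \ref{cor:nolag}, Theorem \ref{thm:pde} reduces to a statement about a standard control problem. We begin with a comparison principle. As in \cite{BLZ17}, its proof uses the concavity of the operator.

\begin{lemma}\label{lem:comp}
Let $u_1$ be upper-semicontinuous and $u_2$ lower-semicontinuous on $(0,T]\times\R^d$, both with linear growth. Assume that they are respectively a viscosity subsolution and a viscosity supersolution of $\Hc=0$ on $(0,T)\times\R^d$, and that $u_1\le u_2$ at $T$. Then $u_1\le u_2$.
\end{lemma}

\begin{proof}
Set $\chi(t,x):=\frac\iota4|x|^2+A(1+T-t)+1/t$. For $A$ large, $\chi\ge u_1$ at $T$, and $\Hc(\cdot,\partial_t\chi,\nabla^2\chi)\ge\iota/8$ by \eqref{eq:coercive}. Let $\theta\in(0,1)$. Since $\Hc$ is concave in $(q,S)$, the function $u_2^\theta:=(1-\theta)u_2+\theta\chi$ is a supersolution of $\Hc\ge\theta\iota/8$.

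Suppose that $\sup(u_1-u_2^\theta)>0$. This supremum is attained on a compact subset of $(0,T)\times\R^d$. We double the variables $(t,x)$ and apply \cite[Lemma 3.1 and Theorem 3.2]{CIL}. This yields bounded sequences $x_j,x_j'$ with $x_j-x_j'\to0$, numbers $q_j$ and matrices $S_j\le S_j'$ such that $\Hc(x_j,q_j,S_j)\le0$ and $\Hc(x'_j,q_j,S'_j)\ge\theta\iota/8$. Since $\Hc$ is non-increasing in $S$,
$$\frac{\theta\iota}8\le\sup_\alpha\frac{|G(x_j,\alpha)-G(x_j',\alpha)|}{1+|\alpha|^2}\longrightarrow0,$$
a contradiction. It remains to let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
For $C$ and then $A$ large, the map $x\mapsto C(A^2+|x|^2)^{1/2}$ dominates $g$ and its Hessian is at most $\iota I$. It therefore dominates $\hat g$. So $\hat g$ has linear growth, and it is continuous because $\hat g-\Gamma$ is concave. For $t<T$, let
$$w(t,x):=\sup_\alpha\E\Big[g(M_{T-t})-\int_0^{T-t}G(M_s,\alpha_s)\,ds\Big],\qquad M=x+\int_0^\cdot\alpha\,d\Bb,$$
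and define $\hat w$ in the same way from $\hat g$.

\textbf{a.} We first prove that
\begin{equation}\label{eq:terminal}
\hat g(x)-C(T-t)\le w(t,x)\le\hat w(t,x)\le\hat g(x)+C\sqrt{(1+|x|)(T-t)}.
\end{equation}
If $\kappa=0$, It\^o's formula shows that the reward in $w$ is at least $\E[(g-\Gamma)(M_{T-t})]+\Gamma(x)-C(T-t)$. By martingale representation and truncation of $\beta$, $M_{T-t}$ can approximate in $L^2$ a random variable with any given finitely supported law of mean $x$. The first inequality then follows from Fatou's lemma.

For the last one, we apply Jensen's inequality to $\hat g-\Gamma$ and use that $\frac12\bg[\alpha]-G\le C|\kappa|$. The reward in $\hat w$ is thus at most $\hat g(x)+C\,\E\int_0^{T-t}|\kappa_s|ds$, and we conclude by \eqref{eq:apriori}.

\textbf{b.} Let $g_j\uparrow g$ be Lipschitz. Define $w_j$ as $w$, with $g_j$ in place of $g$ and with the restriction $|\alpha|\le j$. Define $\Hc_j$ as $\Hc$, with the same restriction. By the standard theory for compact control sets, see e.g.\ \cite[Chapter 4]{Pham}, $w_j$ is a continuous viscosity solution of $\Hc_j=0$. We have $w_j\uparrow w$, and $\Hc_j\to\Hc$ locally uniformly. By stability under half-relaxed limits \cite[Section 6]{CIL}, $w$ is a lower-semicontinuous supersolution of $\Hc=0$, and its upper-semicontinuous envelope is a subsolution. The same holds for $\hat w$.

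Lemma \ref{lem:comp} and \eqref{eq:terminal} now imply that $w=\hat w$ and that this function is continuous for $t>0$, with limit $\hat g$ at $T$. Since it depends on time only through $T-t$ and $T$ is arbitrary, the same holds at $t=0$. Uniqueness also follows from Lemma \ref{lem:comp}.

\textbf{c.} Corollary \ref{cor:nolag} applies to $g_j$ and to $\hat g$. Since $g_j\le g\le\hat g$, it gives $w_j\le\vr\le\hat w$. Hence $\vr=w$.
\end{proof}

\section{An example: a single fixing date}\label{sec:example}

We finally show that the lag cannot be removed from Theorem \ref{thm:main}, even for a linear payoff.

\begin{proposition}\label{prop:example}
Let $d=1$, let $\bg$ be constant, and let $\Phi(\omega)=\omega_{t_1}$ with $0<t_1<T$. Then
$$\Dr_\circ(\Phi)=x_0,\qquad\vr(\Phi)=x_0+\frac1{2\bg}.$$
\end{proposition}

When $f$ is constant and there is no gamma constraint, the gap is $f/2$. This is the cost of liquidating the one share that is held at the fixing date.

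\begin{proof}
The first equality holds because $\E[M_{t_1}]=x_0$, $G\ge0$, and $G=0$ for $\alpha=(\sigma(M),0)$.

\textbf{a.} We first bound $\Dr_n(\Phi)$ from below. Outside $[t_1-\eps,t_1]$, take $\alpha=(\sigma(M),0)$ and $\lambda=j$. On this interval, let $\bar M$ be the running maximum of $M$ since $t_1-\eps$. There we take $\kappa=0$ and $\lambda=j\mathbf 1_{\{M>\xi\}}$, with $\beta=1/\eps$ until $\bar M-M$ reaches $1/\bg$ and $\beta=0$ afterwards. As $j\to\infty$, $\xi$ converges to $\bar M$ on $[t_1-\eps,t_1]$ and to $M$ elsewhere.

Set $R:=\bar M_{t_1}-M_{t_1}\in[0,1/\bg]$. Since $\bar M$ increases only when $\bar M=M$, It\^o's formula gives $\E[R^2]=\E\int\beta_t^2dt$. Therefore
$$\Dr_n(\Phi)\ge x_0+\E\big[R-\tfrac{\bg}2R^2\big]-(C+n)\eps.$$
The variance available on the interval is $1/\eps$, so $\P[R=1/\bg]\to1$ as $\eps\to0$. By Theorem \ref{thm:main}, $\vr(\Phi)\ge x_0+1/(2\bg)$.

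\textbf{b.} For the converse, note that a constant gamma $\gamma\in(0,\bg)$ gives
$$d\Big(V-\frac{Y^2}{2\gamma}\Big)=-\Big(\frac{Y\tilde b}\gamma+\bar F(X,\gamma)\Big)dt.$$
Start from $v=x_0+1/(2\gamma)$ and hold one share until $t_1$. Then use the gamma $\gamma$ and $\tilde b=-N$ until $Y$ reaches a small level $\zeta>0$. If $N$ is large, $V\ge X_{t_1}+Y^2/(2\gamma)$ during this phase. Afterwards, use the gamma $\zeta$ and $\tilde b=0$. Since $\bar F(\cdot,\zeta)\le C\zeta$, we end with $V_T\ge X_{t_1}-C\zeta$. It remains to let $\zeta\to0$ and $\gamma\uparrow\bg$.
\end{proof}

\end{document}
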